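\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title[$H^1$ convergence away from the blow-up point]{Energy space convergence away from the blow-up point for the $L^2$ critical NLS in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $H^1$ solutions of $i\partial_tu+\Delta u+|u|^{4/d}u=0$ that blow up at a finite time $T$, in any dimension $d\geq1$. If the mass is close to that of the ground state, we prove that $u(t)$ converges strongly in $H^1$ away from a single point, whatever the energy and the blow-up rate. For arbitrary mass, we prove convergence away from a finite set whenever $\|\nabla u(t)\|_{L^2}\lesssim(T-t)^{-\frac12-\epsilon_d}$; for $d=1,2$ this holds in every $H^s$, $s\geq 1$, that contains the data. Holmer and Roudenko had obtained $H^1$ boundedness for negative energy solutions near the ground state mass in dimensions $d=1,2$. For $d\leq6$ our first result uses the Merle--Rapha\"el theory. For $d\geq7$ we prove the required dichotomy of blow-up rates directly, with no spectral hypothesis.
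\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the focusing $L^2$ critical nonlinear Schr\"odinger equation
\begin{equation}\label{E:NLS}
i\partial_tu+\Delta u+|u|^{4/d}u=0,\qquad u(0)=u_0\in H^1(\R^d),\qquad d\geq1 .
\end{equation}
It has a unique maximal solution $u\in C([0,T);H^1)$, along which the mass and energy
$$
M(u)=\|u\|_{L^2}^2,\qquad E(u)=\tfrac12\|\nabla u\|_{L^2}^2-\tfrac{d}{2d+4}\|u\|_{L^{2+4/d}}^{2+4/d}
$$
are constant. If $T<\infty$, then $\|\nabla u(t)\|_{L^2}\to\infty$ as $t\nearrow T$; see \cite{Caz}. Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $\Delta Q-Q+Q^{1+4/d}=0$. Blow-up requires $M(u)\geq M(Q)$, by Weinstein \cite{Wei}.

Merle and Rapha\"el \cite{MR1,MR2,MR3,Rap1} analyzed the solutions with
\begin{equation}\label{E:mass}
M(u)<M(Q)+\alpha^*
\end{equation}
for small $\alpha^*>0$. Their work assumes a coercivity statement for an explicit quadratic form, known as the Spectral Property. Under this assumption they proved the following (see also the summary in \cite[Theorem 1.2]{SZ}).

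\medskip
\noindent\textbf{(MR)} \emph{If \eqref{E:mass} holds and $T<\infty$, there are $x_0\in\R^d$ and $u^*\in L^2$ such that $u(t)\to u^*$ in $L^2(|x-x_0|>R)$ for all $R>0$. Moreover, either
\begin{equation}\label{E:loglog}
\|\nabla u(t)\|_{L^2}\sim\Big(\frac{\log|\log(T-t)|}{T-t}\Big)^{1/2}\quad\text{and}\quad u^*\notin H^1,
\end{equation}
or $\|\nabla u(t)\|_{L^2}\gtrsim(T-t)^{-1}$ and $u^*\in H^1$.}
\medskip

\noindent They also showed that $E(u)<0$ forces $T<\infty$ and \eqref{E:loglog}. The second rate is that of the solutions of Bourgain--Wang \cite{BW}. The Spectral Property is proved in \cite{MR1} for $d=1$. It has numerically assisted proofs for $2\leq d\leq4$ by Fibich--Merle--Rapha\"el \cite{FMR} and for $5\leq d\leq10$ by Yang--Roudenko--Zhao \cite{YRZ}, who also treat radial functions for $d=11,12$.

We ask how much of the regularity of $u_0$ survives away from the singularity. For log-log solutions in low dimensions, Rapha\"el \cite{Rap2}, Rapha\"el--Szeftel \cite{RS} and Zwiers \cite{Zw} retained about half of the derivatives. Holmer--Roudenko \cite[Theorem 1.1]{HR} removed this loss at the $H^1$ level: if $d=1$ or $2$, \eqref{E:mass} holds, $E(u)<0$ and the momentum vanishes, then $u(t)$ is bounded in $H^1(|x-x_0|>R)$. For large mass, the results we know of are at the $L^2$ level. After work of Kwak--Kwon \cite{KK} on radial solutions, a recent preprint of Zhang \cite{Zh} shows that every $H^1$ solution with $T<\infty$ converges in $L^2$ away from a finite set.

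Our first theorem removes from \cite[Theorem 1.1]{HR} the restrictions on the dimension, the energy and the blow-up rate, and replaces boundedness by convergence.

\begin{theorem}\label{T:main}
For each $d\geq1$ there is $\alpha^*>0$ with the following property. If $u$ solves \eqref{E:NLS}, satisfies \eqref{E:mass} and blows up at $T<\infty$, then there are $x_0\in\R^d$ and $u^*\in L^2$ such that
$$
\lim_{t\nearrow T}\|u(t)-u^*\|_{H^1(|x-x_0|>R)}=0\qquad\text{for every }R>0 .
$$
\end{theorem}

For $d\leq6$ the proof quotes (MR). Thus for $2\leq d\leq6$ it rests on \cite{FMR,YRZ}, just as the case $d=2$ of \cite{HR} rests on \cite{FMR}. Theorem \ref{T:main} is deduced from the next three theorems, none of which uses the Spectral Property. The first two allow arbitrary mass and energy.

\begin{theorem}\label{T:slow}
For each $d\geq1$ there are $\epsilon_d,\delta>0$ with the following property. Let $u$ solve \eqref{E:NLS} and blow up at $T<\infty$, with
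\begin{equation}\label{E:rate}
\|\nabla u(t)\|_{L^2}\lesssim(T-t)^{-\frac12-\epsilon_d}.
\end{equation}
Then there is a finite set $S\neq\emptyset$ such that, for every $R>0$, $u(t)$ converges in $H^1(\Omega_R)$ as $t\nearrow T$, where $\Omega_R=\{\dist(x,S)>R\}$. In fact $u(t)-e^{it\Delta}u_0$ converges in $H^{1+\delta}(\Omega_R)$.

If $d=1$ or $2$ and $u_0\in H^s$ with $s\geq1$, the same holds with $H^s$ and $H^{s+\delta}$ in place of $H^1$ and $H^{1+\delta}$.
\end{theorem}

This applies to all log-log solutions, including those of Fan \cite{Fan} with several blow-up points. The last assertion improves the exterior $H^{(N-1)/2}$ bounds for $H^N$ data given by the methods of \cite{RS,Zw} to convergence in $H^N$.

\begin{theorem}\label{T:criterion}
Let $d\geq1$ and let $u$ solve \eqref{E:NLS} with $T<\infty$. Suppose that, for every $R>0$, $u(t)\to u^*$ in $L^2(|x-x_0|>R)$ and $u^*\in H^1(|x-x_0|>R)$. Then $u(t)\to u^*$ in $H^1(|x-x_0|>R)$ for every $R>0$.
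\end{theorem}

\begin{theorem}\label{T:dichotomy}
Let $d\geq7$ and $\epsilon>0$. There is $\alpha^*>0$ such that the following holds for solutions satisfying \eqref{E:mass}. If $E(u)<0$, then $T<\infty$. If $T<\infty$, then either
\begin{enumerate}
\item $\|\nabla u(t)\|_{L^2}\lesssim(T-t)^{-\frac12-\epsilon}$, or
\item $E(u)>0$, $\|\nabla u(t)\|_{L^2}\gtrsim(T-t)^{-1}$, and $u$ satisfies the hypotheses of Theorem \ref{T:criterion} for some $x_0$ and $u^*\in L^2$.
\end{enumerate}
\end{theorem}

Alternative (1) is less precise than \eqref{E:loglog}. However, to our knowledge no such gap between blow-up rates was known in the dimensions where the Spectral Property has not been verified.

The strongest statement one could hope for is $H^1$ convergence away from a finite set for \emph{every} solution with $T<\infty$. We neither prove nor disprove this. The case left open is that of solutions violating both \eqref{E:mass} and \eqref{E:rate}. For those with one concentration point, Theorem \ref{T:criterion} and \cite{Zh} reduce the question to the regularity of $u^*$.

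Let us describe the proofs. The plan for Theorem \ref{T:slow} is that of \cite{HR}: high frequencies are controlled on the whole space by a bilinear estimate, and low frequencies are too slow to leave the core. The difficulty in high dimensions is that the relevant frequency $(T-t)^{-1}$ is the square of the frequency of the core. One therefore needs more than two derivatives of the core, while the nonlinearity has only $1+\frac4d$. We take second differences in \emph{time}, which count for twice as many space derivatives. This exchange goes back to Kato's $H^2$ theory \cite{Kato}.

For Theorem \ref{T:criterion} we work in a half-space that avoids $x_0$. Waves moving toward its boundary are estimated from the past, and the others from the time $T$. Related splittings occur in the Carleman estimates of \cite{KPV,IK}, in the in/out decomposition of \cite{KTV}, and in \cite{Zh}.

For Theorem \ref{T:dichotomy} we use a localized virial identity, in the tradition of \cite{Gl,OT}, with a weight equal to $|x|^2-c|x|^{m+2}$ near the origin. The linear error is absorbed by Hardy's inequality if $m<d-2$, and the resulting dissipation controls the tail of the variance if $m>4$. For $d\geq7$ both are possible, and we find that $\|\nabla u(t)\|_{L^2}^{-2}$ is almost concave, up to a multiple of $E(u)t^2$.

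Section \ref{S:estimates} collects the linear estimates. Theorem \ref{T:slow} is proved in \S\ref{S:high}--\ref{S:speed}, Theorem \ref{T:criterion} in \S\ref{S:half}, and Theorems \ref{T:dichotomy} and \ref{T:main} in \S\ref{S:near}.

\section{Standard estimates}\label{S:estimates}

Throughout,
$$
p=\tfrac4d,\quad q=2+p,\quad \beta=\min(1,p),\quad F(z)=|z|^pz,\quad \cL=i\partial_t+\Delta .
$$
Note that $q=(1+p)q'$. We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$ and $L^r_I$ for $L^r(I\times\R^d)$, and we set
$$
\|v\|_{X(I)}=\|v\|_{L^\infty_IL^2_x}+\|\cL v\|_{L^{q'}_I}.
$$
The operators $P_N,P_{\leq N},P_{>N}$ are the usual smooth Littlewood--Paley projections, with the symbol of $P_N$ supported in $N/2\leq|\xi|\leq2N$. For $y\in\R^d$ let $D_yg=g(\cdot+y)-g$. For $k\geq1$ we have, in spatial or space-time Lebesgue norms,
\begin{equation}\label{E:Jackson}
\|P_Ng\|\lesssim_k\sup_{|y|\leq1/N}\|D_y^kg\| .
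\end{equation}
We use the Gagliardo--Nirenberg inequality $\|g\|_q^q\lesssim\|g\|_2^p\|\nabla g\|_2^2$ without comment. For $a,b,c\in\mathbb C$ and $U=|a|+|b|+|c|$, we have $|F(b)-F(a)|\lesssim U^p|b-a|$ and
\begin{equation}\label{E:second}
|F(c)-2F(b)+F(a)|\lesssim U^p|c-2b+a|+U^{p-\beta}|b-a|^{1+\beta}.
\end{equation}
To see \eqref{E:second}, compare $F(c)$ with $F(2b-a)$ and use the H\"older continuity of the differential of $F$.

\begin{lemma}[Strichartz estimate, see \cite{Caz}]
If $\cL v=f+g$ on a bounded interval $I\ni t_0$, then
$$
\|v\|_{L^\infty_IL^2_x}+\|v\|_{L^q_I}\lesssim\|v(t_0)\|_2+\|f\|_{L^{q'}_I}+\|g\|_{L^1_IL^2_x}.
$$
When the right side is finite, $v$ extends to an element of $C(\bar I;L^2)$.
\end{lemma}

\begin{lemma}[interpolated bilinear estimate]\label{L:bilinear}
There is $c=c(d)>0$ such that, if $|I|\leq\sigma$ and $K\sigma^{1/2}\geq16$,
$$
\|v\,P_{>K}w\|_{L^{q/2}_I}\lesssim(K\sigma^{1/2})^{-c}\big(\|v\|_{X(I)}+\sigma^{1/2}\|\nabla v\|_{L^q_I}\big)\|w\|_{X(I)} .
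$$
\end{lemma}

\begin{proof}
Rescale to $\sigma=1$, normalize both factors on the right to be $1$, and let $M=K^{1/(2d)}$. By H\"older's inequality, $P_{>M}v$ contributes $O(M^{-1})$. Let $Z=P_{\leq M}v\,P_{>K}w$. Bourgain's bilinear estimate \cite{Bou}, in the form \cite[Corollary 4.19]{KV}, states that for $M\leq K/4$
$$
\|Z\|_{L^2_I}\lesssim M^{\frac{d-1}2}K^{-\frac12}\|v\|_{X(I)}\|w\|_{X(I)} .
$$
If $d\geq2$, then $1<q/2\leq2$, and we interpolate with $\|Z\|_{L^1_I}\lesssim1$. If $d=1$, then $q/2=3$, and interpolation with $\|Z\|_{L^6_I}\lesssim M^{1/2}$ gives the bound $K^{-1/8}$.
\end{proof}

\section{High-frequency regularity}\label{S:high}

In this section and the next, $u$ satisfies \eqref{E:rate} and is rescaled so that $T=1$. We put $v(t)=u(t)-e^{it\Delta}u_0$. Implicit constants may depend on $u$. The letter $\delta$ denotes positive constants depending only on $d$. For a large dyadic $N$, let
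$$
\kappa=\frac1{20(d+2)},\qquad \tau=N^{-1-\kappa},\qquad K=N^{\frac12+2\kappa},\qquad J=[0,1-\tfrac\tau2].
$$
We take $\epsilon=\epsilon_d$ small compared with $\kappa$. Then \eqref{E:rate} gives
\begin{equation}\label{E:crude}
\|\nabla u\|_{L^\infty_JL^2_x}\lesssim K,\qquad\|u\|_{L^q_J}^q\lesssim\tau^{-2\epsilon}\leq N^\kappa .
\end{equation}

\begin{lemma}[high-frequency gain]\label{L:gain}
Let $\tilde u$ be a space-time translate of $u|_{J\times\R^d}$, and let $J'$ be a time interval on which it is defined. Then for all $w$,
$$
\||\tilde u|^pw\|_{L^{q'}_{J'}}\lesssim N^{-\delta}\|w\|_{X(J')}+N^\kappa\|P_{\leq K}w\|_{L^q_{J'}} .
$$
\end{lemma}

\begin{proof}
Translating $w$, we may assume $\tilde u=u$. The part $P_{\leq K}w$ is handled by \eqref{E:crude}. Cover $J'$ by $O(\log N)$ intervals $I=J'\cap[1-2\sigma,1-\sigma]$ with $\sigma\gtrsim\tau$. On each we have $\|u\|_{L^q_I}^q+\|u\|_{X(I)}\lesssim\sigma^{-2\epsilon}$. Cut $I$ into $O(\sigma^{-2\epsilon})$ pieces on which the $L^q$ norm of $u$ is small, and apply the Strichartz estimate to $\nabla u$ on each. This gives $\|\nabla u\|_{L^q_I}\lesssim\sigma^{-\frac12-3\epsilon}$. Since $K\sigma^{1/2}\gtrsim N^\kappa$, Lemma \ref{L:bilinear} yields, for $w'=P_{>K}w$,
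$$
\||u|^pw'\|_{L^{q'}_I}\leq\|u\|_{L^q_I}^{p-\beta}\|uw'\|_{L^{q/2}_I}^\beta\|w'\|_{L^q_I}^{1-\beta}\lesssim N^{-c\beta\kappa+C(d)\epsilon}\|w\|_{X(J')} .
$$
We fix $\epsilon_d$ so small that the exponent is negative, and sum over $I$.
\end{proof}

\begin{proposition}[high-frequency control]\label{P:high}
For $0\leq t\leq1-N^{-1-\kappa}$, we have $\|P_Nv(t)\|_2\lesssim N^{-1-\delta}$.
\end{proposition}

\begin{proof}
In this proof $D_hg(t)=g(t+h)-g(t)$ is a difference in time, with $0<h\leq N^{-2}$. Let $J_1=[0,1-\frac34\tau]$ and $J_2=[0,1-\tau]$, and note that $h\ll\tau$.

\emph{Step 1: first differences.} Near $t=0$, $u$ is bounded in $H^1$ and Lipschitz in $H^{-1}$. Hence
\begin{equation}\label{E:data}
\|D_hu(0)\|_2+\|D_h^2u(0)\|_2\lesssim h^{1/2}\leq N^{-1}.
\end{equation}
The operator $P_{\leq K}:L^{q'}\to L^q$ has norm $O(K^{2d/(d+2)})$, and $\|u(t)\|_q^p\lesssim K^{4/(d+2)}$ on $J$. So the equation gives $\|\partial_tP_{\leq K}g(t)\|_q\lesssim K^2\|g(t)\|_q$, both for $g=u$ and for $g=D_hu$. Since $hK^2\leq N^{-1+4\kappa}$,
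\begin{equation}\label{E:low}
\begin{aligned}
\|P_{\leq K}D_hu\|_{L^q_{J_1}}&\lesssim N^{-1+5\kappa},\\
\|P_{\leq K}D_h^2u\|_{L^q_{J_2}}&\lesssim N^{-1+4\kappa}\|D_hu\|_{L^q_{J_1}} .
\end{aligned}
\end{equation}
Apply the Strichartz estimate and Lemma \ref{L:gain} to $\cL D_hu=-D_hF(u)$. After absorbing the term $N^{-\delta}\|D_hu\|_{X(J_1)}$, we obtain
\begin{equation}\label{E:first}
\|D_hu\|_{X(J_1)}\lesssim N^{-1+6\kappa}.
\end{equation}

\emph{Step 2: second differences.} By \eqref{E:second}, Lemma \ref{L:gain}, \eqref{E:low} and \eqref{E:first},
$$
\|D_h^2F(u)\|_{L^{q'}_{J_2}}\lesssim N^{-\delta}\|D_h^2u\|_{X(J_2)}+N^{-2+11\kappa}+N^{\kappa-(1+\beta)(1-6\kappa)} .
$$
By \eqref{E:data}, $\|D_h^2u\|_{X(J_2)}\lesssim N^{-1}+\|D_h^2F(u)\|_{L^{q'}_{J_2}}$. As $\kappa\leq\beta/20$, it follows that
\begin{equation}\label{E:D2F}
\|D_h^2F(u)\|_{L^{q'}_{J_2}}\lesssim N^{-1-\delta}.
\end{equation}

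\emph{Step 3: short intervals.} Let $t\in J_2$ and $I=[t,t+2N^{-2}]$. We claim that
\begin{equation}\label{E:short}
\|P_NF(u)\|_{L^{q'}_I}\lesssim N^{-1-\delta}.
\end{equation}
Regard $f=P_{\leq N}u(t)$ as a time-independent function, and put
$$
A=\|\min(1,|\xi|^2/N^2)\,\hat u(t)\|_2,\qquad B=N^{-2}\|F(f)\|_2 .
$$
Then $\|u(t)-f\|_2+N^{-2}\|\Delta f\|_2\lesssim A$. By Sobolev embedding and interpolation,
$$
\|F(f)\|_2\lesssim\|f\|_{\dot H^{2/(1+p)}}^{1+p}\lesssim\|\nabla f\|_2^{2\beta}\|\Delta f\|_2^{1-\beta},
$$
so $B\lesssim(K/N)^{2\beta}A^{1-\beta}$. Also $\|u\|_{L^q_I}^q+\|f\|_{L^q_I}^q\lesssim(K/N)^2\ll1$. The Strichartz estimate for
$$
\cL(u-f)=-\Delta f-F(f)-(F(u)-F(f))
$$
therefore gives $\|u-f\|_{L^q_I}\lesssim A+B$, and so
\begin{equation}\label{E:Fuf}
\|F(u)-F(f)\|_{L^{q'}_I}\lesssim(K/N)^{\frac4{d+2}}(A+B).
\end{equation}
Averaging in $h$ shows that $A\lesssim\sup_{0<h\leq N^{-2}}\|(e^{ih\Delta}-1)u(t)\|_2$. By \eqref{E:first}, \eqref{E:Fuf} and Duhamel's formula on $[t,t+h]$, we get $A\lesssim N^{-1+6\kappa}+B+o(1)A$. Young's inequality now gives $A+B\lesssim N^{-1+6\kappa}$. In particular $\|f\|_{\dot H^a}\lesssim N^{a(\frac12+3\kappa)}$ for $0\leq a\leq2$. Using $\dot H^{2/q}\subset L^q$, we deduce
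$$
\|P_NF(f)\|_{L^{q'}_I}\lesssim N^{-1-\frac2{q'}}\|f\|_q^p\|\nabla f\|_q\lesssim N^{-(1-6\kappa)(1+\frac1{d+2})}.
$$
Together with \eqref{E:Fuf} and the choice of $\kappa$, this proves \eqref{E:short}.

\emph{Step 4: conclusion.} Take $h=N^{-2}$ and $t\in J_2$. For $j=0,1,2$,
$$
e^{ijh\Delta}v(t)=i\int_{-jh}^{t-jh}e^{i(t-t')\Delta}F(u(t'+jh))\,dt' .
$$
Thus $(e^{ih\Delta}-1)^2v(t)$ equals $i\int_0^te^{i(t-t')\Delta}D_h^2F(u)\,dt'$ plus Duhamel integrals of $F(u)$ over subintervals of $[0,2h]$ and $[t,t+2h]$. By \eqref{E:D2F} and \eqref{E:short},
$$
\|(e^{ih\Delta}-1)^2P_Nv(t)\|_2\lesssim N^{-1-\delta}.
$$
On the support of the symbol of $P_N$ we have $\frac14\leq h|\xi|^2\leq4$, hence $|e^{-ih|\xi|^2}-1|\gtrsim1$.
\end{proof}

When $F$ is a polynomial, differences in space give more.

\begin{proposition}[higher regularity]\label{P:high-s}
If $d=1$ or $2$ and $u_0\in H^s$, $s\geq1$, then $\|P_Nv\|_{X(J)}\lesssim N^{-s-\delta}$.
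\end{proposition}

\begin{proof}
Let $a_k=\min(s,\frac{k+1}8)$ and $|y|\leq1/N$. We show by induction on $k\geq1$ that
\begin{equation}\label{E:k-diff}
\|D_y^kF(u)\|_{L^{q'}_J}\lesssim_k N^{-a_k-\delta},\qquad\|D_y^ku\|_{X(J)}\lesssim_k N^{-a_k}.
\end{equation}
The function $D_y^kF(u)$ is a sum of products of $p+1$ translates of $D_y^{k_j}u$ or their conjugates, with $\sum k_j=k$. If at least two of the $k_j$ are nonzero, the corresponding $a_{k_j}$ add up to at least $a_k+\frac18$. By induction and \eqref{E:crude}, such a product is $O(N^{\kappa-a_k-1/8})$ in $L^{q'}_J$. By Lemma \ref{L:gain}, the other products are bounded by
$$
N^{-\delta}\|D_y^ku\|_{X(J)}+N^{2\kappa}(K/N)^k .
$$
The last term is at most $N^{-k/3}\leq N^{-a_k-1/12}$. Since $\|D_y^ku_0\|_2\lesssim N^{-a_k}$, the Strichartz estimate gives \eqref{E:k-diff}. Finally take $k\geq8s$ and use \eqref{E:Jackson}.
\end{proof}

\section{Finite speed of propagation}\label{S:speed}

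We first locate the singular set. The following lemma is contained in the much more general theorem of \cite{Zh}, but under \eqref{E:rate} it has a short proof, part of which we reuse in \S\ref{S:half}.

\begin{lemma}[exterior Strichartz bound]\label{L:set}
The measures $|u(t)|^2dx$ converge weakly to a finite measure $\mu$. For small $\eta=\eta(d)>0$, let $S$ be the finite set $\{x:\mu(\{x\})\geq\eta^2\}$. Then $u\in L^q([0,1)\times\Omega_R)$ for all $R>0$.
\end{lemma}

\begin{proof}
Let $G(I)=\int_I(1+\|\nabla u\|_2)\,dt$, so that $G([0,1))<\infty$. For bounded Lipschitz $\psi$,
$$
\Big|\frac d{dt}\int\psi|u|^2\Big|\lesssim\|\nabla\psi\|_\infty\|\nabla u\|_2 .
$$
This gives the weak limit, and also $\sup_t\|u(t)\|_{L^2(|x|>R)}\to0$ as $R\to\infty$. Hence each point outside $S$, and also the point at infinity, has an open neighborhood $U$ with $\|u(t)\|_{L^2(U)}\leq\eta$ on some interval $[t_0,1)$. Let $U_r=\{\dist(x,U^c)>r\}$. By compactness it suffices to show that $u\in L^q([t_0,1)\times U_r)$ for all $r>0$.

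Let $0\leq r<r'\leq1$. Apply the Strichartz estimate to $u$ times a cutoff that is supported in $U_r$ and equals $1$ on $U_{r'}$. For compact $I\subset[t_0,1)$ this gives
\begin{equation}\label{E:doubling}
\|u\|_{L^q(I\times U_{r'})}\leq C_0\eta+C_0\|u\|_{L^q(I\times U_r)}^{1+p}+C(r'-r)^{-2}G(I),
\end{equation}
with $C_0=C_0(d)$. Choose $\eta$ so that $(6C_0\eta)^{1+p}\leq\eta$, and put $r_n=\sum_{j\geq n}2^{-j/3}$. Fix $t_1<1$ and consider the assertion
$$
\|u\|_{L^q(I\times U_{r_n})}\leq3C_0\eta\quad\text{for all intervals }I\subset[t_0,t_1]\text{ with }G(I)\leq2^{-n}.
$$
It holds for very large $n$, since $u\in L^q_{[t_0,t_1]}$. If it holds for $n+1$, then bisecting $I$ with respect to $G$ and applying \eqref{E:doubling} proves it for $n$, provided $r_n\leq1$ and $C2^{-n/3}\leq C_0\eta$. So it holds for all $n\geq n_0$, with $n_0$ independent of $t_1$. Since $r_n\to0$, the lemma follows.
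\end{proof}

An \emph{exterior cutoff} is a smooth function $\psi$ that vanishes near $S$ and equals $1$ outside a compact set. We have
\begin{equation}\label{E:cutoff}
\cL(\psi u)=-\psi F(u)+[\Delta,\psi]u,\qquad\cL(\psi v)=-\psi F(u)+[\Delta,\psi]v .
\end{equation}
By Lemma \ref{L:set} and the Strichartz estimate, $\psi u(t)$ converges in $L^2$ as $t\nearrow1$. For $1\leq r\leq\infty$ and any $A$,
\begin{equation}\label{E:almost}
\|P_N(\psi g)\|_r\lesssim_A\sum_{N/8\leq M\leq8N}\|P_Mg\|_r+N^{-A}\|g\|_r .
\end{equation}
Put $t_N=1-(N/8)^{-1-\kappa}$ and $I_N=[t_N,1)$. Then Proposition \ref{P:high} implies
\begin{equation}\label{E:early}
\|P_N(\psi v(t))\|_2\lesssim N^{-1-\delta}\qquad\text{for }t\leq t_N .
\end{equation}

\begin{lemma}[low frequency recurrence]\label{L:recurrence}
Let $0<\gamma<1$, and suppose that
\begin{equation}\label{E:gamma}
\|\psi u(t)\|_{H^1}\lesssim_\psi(1-t)^{-\gamma}\quad\text{for every exterior cutoff }\psi .
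\end{equation}
Then, for $N$ large, $|y|\leq1/N$ and $I=[1-\frac1N,1)$,
\begin{equation}\label{E:Besov}
\|D_y(\psi u)\|_{L^\infty_IL^2_x}+\|D_y(\psi u)\|_{L^q_I}\lesssim_\psi N^{\gamma-1}.
\end{equation}
Moreover, \eqref{E:gamma} holds with $\gamma/(1+\kappa)$ in place of $\gamma$.
\end{lemma}

\begin{proof}
Use the identity $D_y(\psi g)=\psi D_yg+(D_y\psi)g(\cdot+y)$ for $g=F(u)$ and for $g=u$. For some $R=R(\psi)>0$ and any interval $I'\subset[0,1)$, it gives
\begin{equation}\label{E:DF}
\|D_y(\psi F(u))\|_{L^{q'}_{I'}}\lesssim\|u\|_{L^q(I'\times\Omega_R)}^p\big(\|D_y(\psi u)\|_{L^q_{I'}}+|y|\big).
\end{equation}
By Lemma \ref{L:set} all these norms are finite, and the first factor on the right is small for $I'=I$. By \eqref{E:gamma}, both $\|D_y(\psi u)(1-\frac1N)\|_2$ and $\|[\Delta,\psi]u\|_{L^1_IL^2_x}$ are $O(N^{\gamma-1})$. The Strichartz estimate now gives \eqref{E:Besov}.

It follows that $\|P_N(\psi v(t))\|_2\lesssim N^{\gamma-1}$ for all $t<1$; for $t\leq1-\frac1N$ this is immediate from \eqref{E:gamma}. Sum this bound over $N\leq8(1-t)^{-1/(1+\kappa)}$, and \eqref{E:early} over the remaining $N$. The result is $\|\psi v(t)\|_{H^1}\lesssim(1-t)^{-\gamma/(1+\kappa)}$.
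\end{proof}

\begin{proof}[Proof of Theorem \ref{T:slow}]
By \eqref{E:rate} and Lemma \ref{L:recurrence}, \eqref{E:gamma} holds for every $\gamma>0$. The case $\gamma=\frac14$ gives
\begin{equation}\label{E:small}
\|u\|_{L^q(I_N\times\Omega_R)}^p\lesssim N^{-1/(d+2)} .
\end{equation}
Apply the Strichartz estimate on $I_N$ to the second equation in \eqref{E:cutoff}. By \eqref{E:Jackson}, \eqref{E:early}, \eqref{E:Besov}, \eqref{E:DF} and \eqref{E:small},
$$
\|P_N(\psi v)\|_{L^\infty_{I_N}L^2_x}\lesssim N^{-1-\delta}+N^{\gamma-1-\frac1{d+2}}+N^{-(1+\kappa)(1-\gamma)} .
$$
Taking $\gamma$ small, we see that \eqref{E:early} holds for all $t<1$, with a smaller $\delta$. As $\psi v(t)$ converges in $L^2$, it converges in $H^{1+\delta/2}$. The set $S$ is nonempty, since otherwise we could take $\psi=1$.

Now let $d\leq2$ and $u_0\in H^s$. Write $\|\cdot\|_*$ for the norm of $L^\infty_tL^2_x\cap L^q_{t,x}$ over $[0,1)$. Suppose that $\frac12\leq\sigma\leq s$ and
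\begin{equation}\label{E:sigma}
\|P_N(\psi u)\|_*\lesssim_\psi N^{-\sigma}\quad\text{for every exterior cutoff }\psi .
\end{equation}
This is true for $\sigma=\frac12$, by Proposition \ref{P:high-s} and \eqref{E:almost} on $[0,t_N]$, and by \eqref{E:Besov} on $I_N$. Let $\tilde\psi$ be an exterior cutoff equal to $1$ near the support of $\psi$, so that $\psi F(u)=\psi F(\tilde\psi u)$. Since $F$ is a polynomial, only terms with a factor of frequency $\gtrsim N$ contribute to $P_MF(\tilde\psi u)$ for $M\sim N$. Hence \eqref{E:almost}, \eqref{E:small} and \eqref{E:sigma} give
$$
\|P_N(\psi F(u))\|_{L^{q'}_{I_N}}\lesssim N^{-\sigma-\frac1{d+2}},\qquad\|P_N[\Delta,\psi]v\|_{L^1_{I_N}L^2_x}\lesssim N^{-\sigma-\kappa}.
$$
With Proposition \ref{P:high-s} we obtain $\|P_N(\psi v)\|_*\lesssim N^{-\sigma-\delta}$, where $\delta$ does not depend on $\sigma$. Thus \eqref{E:sigma} holds with $\min(s,\sigma+\delta)$ in place of $\sigma$. After finitely many steps $\|P_N(\psi v)\|_*\lesssim N^{-s-\delta}$, and we conclude as before.
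\end{proof}

\section{Propagation in a half-space}\label{S:half}

Here we prove Theorem \ref{T:criterion}; no blow-up rate is assumed. Write $x=(x_1,x')$ and $\Gamma_a=\{x_1>a\}$.

\begin{lemma}[two-sided Strichartz estimate]\label{L:two-sided}
Let $I=[t_0,t_1]$, and let $w\in C(I;H^{-1})$ satisfy $w(t_0),w(t_1)\in L^2$ and
$$
\cL w=f+g_0+\partial_1g_1+\partial_1^2g_2 ,
$$
where $f\in L^{q'}_I$ and the $g_j\in L^1_IL^2_x$ vanish on $\Gamma_a$. Then, for each $\ell>0$, we have $w\in C(I;L^2(\Gamma_{a+\ell}))$ and
\begin{align*}
\|w\|_{L^q(I\times\Gamma_{a+\ell})}\lesssim_d{}&\sum_{k=0}^1\|e^{i(t-t_k)\Delta}w(t_k)\|_{L^q_I}+\|f\|_{L^{q'}_I}\\
&+(1+\ell^{-2}|I|)^3\sum_{j=0}^2\ell^{-j}\|g_j\|_{L^1_IL^2_x}.
\end{align*}
\end{lemma}

\begin{proof}
By translation and scaling, take $a=0$ and $\ell=1$. Write $1=\pi_-(\xi_1)+\pi_+(\xi_1)$, where $\pi_\pm$ is smooth and vanishes for $\pm\xi_1\leq-1$. The corresponding multipliers $\Pi_\pm$ are bounded on $L^2$ and $L^q$. Represent $\Pi_-w$ by Duhamel's formula from $t_0$, and $\Pi_+w$ by Duhamel's formula from $t_1$. The terms containing $w(t_k)$ and $f$ lie in $C(I;L^2)$ and obey the stated bound.

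By symmetry it remains to consider $e^{i\theta\Delta}\Pi_-\partial_1^jg$ on $\Gamma_1$, for $0\leq\theta\leq|I|$ and $g\in L^2$ vanishing on $\Gamma_0$. This function equals
\begin{equation}\label{E:kernel}
\int_{-\infty}^0k(\theta,x_1-y_1)\,e^{i\theta\Delta_{x'}}g(y_1,\cdot)(x')\,dy_1,
\end{equation}
where
$$
k(\theta,z)=\frac1{2\pi}\int e^{i(z\xi-\theta\xi^2)}\pi_-(\xi)(i\xi)^j\,d\xi .
$$
Let $z\geq1$, and split the integral smoothly into the regions $\xi\leq-1$ and $|\xi|\leq2$. In the first, the derivative of the phase is $z+2\theta|\xi|$, and each integration by parts gains $(z|\xi|)^{-1}$. In the second, integrate by parts twice against $e^{iz\xi}$. We find that $k$ is continuous and $|k(\theta,z)|\lesssim(1+\theta)^2z^{-2}$.

For $d\geq2$, the pair $(\frac{2(d+2)}{d-1},q)$ is Strichartz admissible in dimension $d-1$, and its time exponent exceeds $q$. Hence, for fixed $x_1>1$, the norms of \eqref{E:kernel} in $L^q_{\theta,x'}$ and in $L^\infty_\theta L^2_{x'}$ are bounded by a multiple of
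$$
(1+|I|)^3\int_{-\infty}^0(x_1-y_1)^{-2}\|g(y_1,\cdot)\|_{L^2_{x'}}\,dy_1\lesssim(1+|I|)^3x_1^{-3/2}\|g\|_2 .
$$
For $d=1$ the same bound is immediate. Now integrate in $x_1$, and use Minkowski's inequality in the Duhamel integral. Continuity in time follows by dominated convergence.
\end{proof}

\begin{proposition}[normal derivative]\label{P:half}
Let $u$ solve \eqref{E:NLS} with $T<\infty$. Suppose that $u(t)\to u^*$ in $L^2(\Gamma_0)$ and $\partial_1u^*\in L^2(\Gamma_0)$. Then $\partial_1u(t)\to\partial_1u^*$ in $L^2(\Gamma_a)$ for every $a>0$.
\end{proposition}

\begin{proof}
Fix a smooth $\chi_0:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $0\leq a\leq1$ and $0<\ell\leq1$, let $\chi=\chi_{a,\ell}=\chi_0((x_1-a)/\ell)$. Then $\chi u\in C([0,T];L^2)$ and
\begin{equation}\label{E:chi}
\cL(\chi u)=-\chi F(u)-\chi''u+\partial_1(2\chi'u).
\end{equation}
The last two terms vanish on $\Gamma_{a+\ell}$.

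\emph{Step 1: $u\in L^q$.} The set of all the functions $\chi_{a,\ell}u(t)$ is precompact in $L^2$. Indeed, $\{u(t)\}$ is precompact in $L^2(\Gamma_0)$, and every sequence of cutoffs has an a.e.\ convergent subsequence. The free evolutions of these functions therefore have $L^q$ norm at most $\eta/2$ on all sufficiently short time intervals. For short compact $I\subset[0,T)$ with $|I|\leq\ell^2$, Lemma \ref{L:two-sided} gives
$$
\|u\|_{L^q(I\times\Gamma_{a+2\ell})}\leq C_0\eta+C_0\|u\|_{L^q(I\times\Gamma_a)}^{1+p}+C\ell^{-2}|I| .
$$
This has the form \eqref{E:doubling} with $G(I)=|I|$, and $\eta$ is as small as we please. The induction following \eqref{E:doubling} uses it only for $|I|\leq2^{-n}$ and $2\ell=2^{-n/3}$ with $n$ large. Hence $u\in L^q([0,T)\times\Gamma_a)$ for every $a>0$.

\emph{Step 2: $\partial_1u\in L^q$.} Fix $0<a_0<\frac14$ and $I=[t_0,T]$. For $\rho>0$ let $\partial^\rho=\rho^{-1}D_{\rho e_1}$, and put $\Phi(a)=\|\partial^\rho u\|_{L^q(I\times\Gamma_a)}$. By Step 1, $\Phi(a_0)<\infty$. We apply Lemma \ref{L:two-sided} to $w=\partial^\rho(\chi_{a,\ell}u)$, with $a_0\leq a\leq1$.

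The values $w(t_0)$ and $w(T)$ are $O(\ell^{-1})$ in $L^2$, uniformly in $\rho$. Next,
$$
\|\partial^\rho(\chi F(u))\|_{L^{q'}_I}\lesssim\|u\|_{L^q(I\times\Gamma_{a_0})}^p\Phi(a)+\ell^{-1}.
$$
Finally, $\partial^\rho$ is $\partial_1$ composed with an average of translations, each of which preserves the property of vanishing on $\Gamma_{a+\ell}$. So the last two terms of \eqref{E:chi} contribute $O(\ell^{-9})$. If $t_0$ is close enough to $T$, we conclude that
$$
\Phi(a+2\ell)\leq2^{-10}\Phi(a)+C\ell^{-9},
$$
with $C$ independent of $a,\ell,\rho$. Iterate this downward from $2a_0$, with $\ell=2^{-n}a_0$ for $n=2,3,\dots$. The result is a bound on $\Phi(2a_0)$ independent of $\rho$. Thus $\partial_1u\in L^q(I\times\Gamma_{2a_0})$.

\emph{Step 3: continuity.} For $\chi=\chi_{2a_0,a_0}$ we now have $\partial_1(\chi F(u))\in L^{q'}_I$. Lemma \ref{L:two-sided}, applied to $w=\partial_1(\chi u)$, shows that $\partial_1u\in C([t_0,T];L^2(\Gamma_{4a_0}))$.
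\end{proof}

\begin{proof}[Proof of Theorem \ref{T:criterion}]
Take $x_0=0$. By Proposition \ref{P:half}, after a rotation and a translation, $\omega\cdot\nabla u(t)$ converges in $L^2(x\cdot\omega>R/2)$ for every unit vector $\omega$. Cover $\R^d\setminus\{0\}$ by finitely many narrow cones. For each cone there are $d$ linearly independent unit vectors $\omega$ with $x\cdot\omega\geq|x|/2$ on that cone. Hence $\nabla u(t)$ converges in $L^2(|x|>R)$.
\end{proof}

\section{Application to blow-up near the ground state mass}\label{S:near}

We recall the variational stability of $Q$ (see \cite{MR1,Rap1}), which holds in every dimension and involves no spectral hypothesis. Suppose that $0\ne g\in H^1$, $M(g)<M(Q)+\alpha^*$ and $E(g)\leq\alpha^*\|\nabla g\|_2^2$. Then $g$, once rescaled to have the same $\dot H^1$ norm as $Q$, is within $o(1)$ of $Q$ in $H^1$, up to phase and translation. Here and below, $o(1)$ refers to the limit $\alpha^*\to0$.

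Let $u$ satisfy \eqref{E:mass}, with $T<\infty$ or $E(u)<0$. Then the above applies to $u(t)$ on some interval $[t_*,T)$. Let $\varpi$ be the dilate of $Q^2$ normalized by $\int\varpi=\int|x|^2\varpi=1$. With $\lambda(t)=c_d/\|\nabla u(t)\|_2$ for a suitable constant $c_d$, there are points $x(t)$ such that
\begin{equation}\label{E:model}
\Big\||u(t)|^2-\frac{M(Q)}{\lambda(t)^d}\,\varpi\Big(\frac{\cdot-x(t)}{\lambda(t)}\Big)\Big\|_1=o(1),\qquad t_*\leq t<T .
\end{equation}
We may take $x(t)$ continuous. Indeed, a constant choice works locally in time, and any two admissible choices differ by $o(\lambda(t))$, so they can be glued by a partition of unity. We set $e=8E(u)/M(Q)$. Until the proof of Theorem \ref{T:main}, we assume $d\geq7$ and put
$$
m=\tfrac92,\qquad W(x)=\min(1,|x|)^m,\qquad\text{so that }\ 4<m<d-2 .
$$

\begin{lemma}[virial weight]\label{L:weight}
There is $\phi\in C^4_c(\R^d)$ with $0\leq\phi\leq|x|^2$, $|x|^2-\phi\lesssim|x|^{m+2}$ and $|2d-\Delta\phi|\lesssim W$, such that for all $g\in H^1$
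\begin{equation}\label{E:coercive}
\int4\sum_{j,k}(2\delta_{jk}-\partial_j\partial_k\phi)\partial_jg\,\partial_k\bar g+(\Delta^2\phi)|g|^2\gtrsim\int W\Big(|\nabla g|^2+\frac{|g|^2}{|x|^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $r=|x|$ and $n=d-2$. Take a smooth $\zeta:\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For small $\vartheta>0$ let $\mu(r)=m\zeta(\vartheta\log r)$. Define $h$ and $\phi_0$ by
$$
rh'=\mu h,\quad h(1)=1,\qquad\phi_0'=2r(1-h),\quad\phi_0(0)=0 .
$$
Then $h\sim_\vartheta W$, $\phi_0=r^2-cr^{m+2}$ near $0$, and $\phi_0$ is constant for $r\geq1$. The matrix $2\,\mathrm{Id}-\nabla^2\phi_0$ has radial eigenvalue $2(1+\mu)h$ and tangential eigenvalues $2h$. Thus $2d-\Delta\phi_0=2(d+\mu)h$, and
$$
\Delta^2\phi_0=-2\big[\mu(n+\mu)(d+\mu)+O(\vartheta)\big]hr^{-2}.
$$
Expanding $\int(1+\mu)h\,|\partial_rg+\frac{n+\mu}{2r}g|^2\geq0$ and integrating by parts gives the Hardy inequality
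$$
8\int(1+\mu)h|\partial_rg|^2\geq2\int\big[(1+\mu)(n+\mu)^2+O(\vartheta)\big]hr^{-2}|g|^2 .
$$
Now
$$
(1+\mu)(n+\mu)^2-\mu(n+\mu)(d+\mu)=n^2-\mu^2\geq n^2-m^2>0 .
$$
So for small $\vartheta$, a fixed fraction less than $1$ of the radial term dominates the term containing $\Delta^2\phi_0$. This proves \eqref{E:coercive} for $\phi_0$.

Finally, multiply $\phi_0$ by a cutoff to $|x|\lesssim A$. The changes in $\nabla^2\phi_0$ and $\Delta^2\phi_0$ are $O(A^{-2})$ and $O(A^{-2}r^{-2})$, and are supported where $W=1$. They are absorbed if $A$ is large.
\end{proof}

For $R\geq1$ define
$$
V_R(t)=\int R^2\phi(x/R)|u|^2,\qquad\cD_R(t)=\int W(x/R)\Big(|\nabla u|^2+\frac{|u|^2}{|x|^2}\Big).
$$
The next lemma will be applied to translates and rescalings of $u$.

\begin{lemma}[midpoint inequality]\label{L:midpoint}
Suppose that \eqref{E:model} holds on $[-\ell,\ell]$, that $e\ell^2\leq1$, and that on this interval
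$$
\lambda(t)^2\geq\tfrac1{300},\qquad\rho(t):=\lambda(t)^2+|x(t)|^2\leq1 .
$$
If $\alpha^*$ is small, then for all $A,r\geq1$ such that $b:=r^{m/2}/A\leq\ell$,
\begin{equation}\label{E:dissipation}
\int_{-b/2}^{b/2}\cD_r\,dt\lesssim_Ar^{-m/2}.
\end{equation}
Moreover, uniformly in $u$ and $\ell$,
\begin{equation}\label{E:midpoint}
\rho(\ell)+\rho(-\ell)-2\rho(0)\leq2e\ell^2+o(1).
\end{equation}
\end{lemma}

\begin{proof}
In this proof constants do not depend on $u$. Let $\mathcal B_R$ be the quadratic form on the left of \eqref{E:coercive}, formed with $R^2\phi(x/R)$. The localized virial identity reads
$$
V_R''=16E(u)-\mathcal B_R(u)+\frac4{d+2}\int(2d-\Delta\phi)(x/R)\,|u|^q .
$$
Split the last integral at $|x|=K_0$. The inner part is $O(K_0^mR^{-m})$, since $\|\nabla u\|_2\lesssim1$. By the H\"older and Sobolev inequalities, the outer part is at most a constant times
$$
\|u\|_{L^2(|x|>K_0)}^p\,\|W(\cdot/R)^{1/2}u\|_{\frac{2d}{d-2}}^2\lesssim\|u\|_{L^2(|x|>K_0)}^p\,\cD_R .
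$$
By \eqref{E:model}, the first factor is small if $K_0=K_0(d)$ is large and $\alpha^*$ is small. Therefore
\begin{equation}\label{E:virial}
V_R''\leq16E(u)-c\,\cD_R+CR^{-m}.
\end{equation}
Since $\phi$ has compact support and $m>4$, splitting at $|x|=K$ also gives
\begin{equation}\label{E:variance}
V_R\lesssim K^2+K^{4-m}R^m\cD_R\qquad\text{for every }K\geq1 .
\end{equation}

Multiply \eqref{E:virial}, with $R=r$, by $\zeta(t)=\cos(\pi t/2b)$ and integrate over $[-b,b]$. As $V_r\geq0$, we have $\int\zeta V_r''\geq-\frac{\pi^2}{4b^2}\int\zeta V_r$. Using \eqref{E:variance} and $E(u)+r^{-m}\leq Cb^{-2}$, we find
$$
\int\zeta\cD_r\lesssim K^2b^{-1}+A^2K^{4-m}\int\zeta\cD_r .
$$
Choosing $K=K(A)$ large proves \eqref{E:dissipation}.

Let $M_r(t)=\int\chi(x/r)|u|^2$, where $\chi\geq0$ is smooth, equals $1$ on $1\leq|x|\leq2$, and is supported in $\frac12\leq|x|\leq4$. Then $M_r\lesssim r^2\cD_r$ and $|M_r'|\lesssim\cD_r$. Since $r^2\leq Ab$, \eqref{E:dissipation} gives the pointwise bound
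\begin{equation}\label{E:tail}
M_r(0)\lesssim_Ar^{-m/2}\qquad\text{whenever }1\leq r^{m/2}\leq A\ell .
\end{equation}

Now let $A$ and $R_0$ be large, and put $R=\max(R_0,(A\ell)^{2/m})$. By \eqref{E:virial},
$$
V_R(\ell)+V_R(-\ell)-2V_R(0)\leq16E(u)\ell^2+CA^{-2}.
$$
Suppose that $\phi$ is supported in $|x|\leq C_1$, with $C_1\geq1$. By \eqref{E:model} and the exponential decay of $\varpi$, the region $|x|\leq C_1R_0$ contributes
$$
M(Q)\rho(t)+O(R_0^{-1})+o(1)R_0^2
$$
to $V_R(t)$. The remaining contribution is nonnegative, and it vanishes if $R=R_0$. If $R>R_0$, we apply \eqref{E:tail} with $C_1^{m/2}A$ in place of $A$ and sum over dyadic $r$. This bounds the remaining contribution at $t=0$ by $C(A)R_0^{2-m/2}$. Choosing first $A$, then $R_0$, then $\alpha^*$, we obtain \eqref{E:midpoint}.
\end{proof}

From now on we write $f=\lambda^2$.

\begin{proposition}[almost concavity]\label{P:concave}
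Let $0<\nu<\frac1{100}$, and let $\alpha^*$ be small depending on $\nu$ and $d$. Suppose that $I=[t_0,t_1]\subset[t_*,T)$ and $\Lambda>0$ satisfy
$$
\Lambda^2/16\leq f\leq\Lambda^2\ \text{ on }I,\qquad e|I|^2\leq\Lambda^2 .
$$
Then $\diam x(I)\leq4\Lambda$, and for $t=(1-\theta)t_0+\theta t_1\in I$,
\begin{equation}\label{E:concave}
f(t)\geq(1-\theta)f(t_0)+\theta f(t_1)-e(t-t_0)(t_1-t)-\nu\Lambda^2 .
\end{equation}
\end{proposition}

\begin{proof}
Assume first that $\diam x(I)\leq4\Lambda$. For $y\in x(I)$ let $\rho_y=f+|x(\cdot)-y|^2$, so that $\rho_y\leq17\Lambda^2$. After translating by $y$ and taking $\sqrt{17}\Lambda$ as the unit of length, Lemma \ref{L:midpoint} applies on every subinterval of $I$. So all symmetric second differences of $\rho_y-et^2$ within $I$ are at most $\nu\Lambda^2$.

We pass to general $\theta$ by a standard argument (cf.\ \cite{NN}). Let $g$ be the affine interpolant of $\rho_y-et^2$ at $t_0,t_1$, minus $\rho_y-et^2$. Take the second difference centered at a maximum point of $g$ and reaching the nearest endpoint of $I$. It gives $2\max g\leq\max g+\nu\Lambda^2$. Hence
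\begin{equation}\label{E:rho}
\rho_y(t)\geq(1-\theta)\rho_y(t_0)+\theta\rho_y(t_1)-e(t-t_0)(t_1-t)-\nu\Lambda^2 .
\end{equation}
The choice $y=x(t)$ yields \eqref{E:concave}.

If $\diam x(I)>4\Lambda$, we can shrink $I$ so that $\diam x(I)=|x(t_1)-x(t_0)|=4\Lambda$. Choose $t\in I$ with $x(t)$ equidistant from $x(t_0)$ and $x(t_1)$. Then \eqref{E:rho} with $y=x(t)$ gives $\Lambda^2\geq(4-\frac14-\nu)\Lambda^2$, which is false.
\end{proof}

We call $[t_0,t_1]\subset[t_*,T)$ a \emph{rapid drop} if
$$
f(t_1)=\tfrac12f(t_0),\qquad f(t_1)\leq f\leq2f(t_0)\ \text{ on }[t_0,t_1],\qquad e(t_1-t_0)^2\leq\nu f(t_0).
$$
A \emph{rapid rise} is the same notion with time reversed.

\begin{lemma}[recurrence of rapid drops]\label{L:drop}
If $[t_0,t_1]$ is a rapid drop, there is a rapid drop $[t_1,t_2]$ with $t_2-t_1\leq(\frac12+12\nu)(t_1-t_0)$.
\end{lemma}

\begin{proof}
Rescale so that $f(t_0)=1$, and let $\ell=t_1-t_0$. Consider $s\in[t_1,t_1+\ell]$, $s<T$, such that $\frac14\leq f\leq1$ on $[t_1,s]$. Apply \eqref{E:concave} on $[t_0,s]$ at the point $t_1$, with $\Lambda^2=2$ and $\theta=\ell/(s-t_0)\geq\frac12$. We get $\frac12\geq1-\theta+\theta f(s)-3\nu$, and so
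$$
f(s)\leq\frac12-\frac{s-t_1}{2\ell}+6\nu .
$$
Therefore $f(s)<1$ and $s-t_1\leq(\frac12+12\nu)\ell<\ell$. Recall that $f\to0$ at $T$ if $T<\infty$. By continuity, $f$ reaches $\frac14$ at a first time $t_2\leq t_1+(\frac12+12\nu)\ell$, and $f\leq1$ on $[t_1,t_2]$. Since $(\frac12+12\nu)^2\leq\frac12$, this interval is a rapid drop.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dichotomy}]
Choose $\nu<\frac1{100}$ with $(\frac12+12\nu)^{1+2\epsilon}\leq\frac12$.

\emph{Case 1: there is a rapid drop.} Lemma \ref{L:drop} produces consecutive rapid drops $[t_n,t_{n+1}]$ with $f(t_n)=2^{-n}f(t_0)$. Their lengths are summable and $f(t_n)\to0$, so $t_n\to T<\infty$. For $t\in[t_n,t_{n+1}]$ we have $T-t\lesssim(\frac12+12\nu)^n$ and $f(t)\gtrsim2^{-n}$. Hence $f(t)\gtrsim(T-t)^{1+2\epsilon}$, which is alternative (1).

\emph{Case 2: there is no rapid drop, $E(u)<0$ and $T=\infty$.} Since $|E(u)|\lesssim\|\nabla u\|_2^2$, the number $\Lambda^2=\sup_{t\geq t_*}f$ is finite. Choose $t_0\geq t_*$ with $f(t_0)\geq\Lambda^2/2$. As there is no rapid drop, $f\geq\Lambda^2/4$ on $[t_0,\infty)$. Because $e<0$, \eqref{E:concave} with $\theta=\frac12$ fails for large $t_1$. So this case does not occur, and $E(u)<0$ implies $T<\infty$.

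\emph{Case 3: there is no rapid drop and $T<\infty$.} Given $t\geq t_*$, let $t_0$ maximize $f$ on $[t,T)$, and let $t_1$ be the first later time with $f(t_1)=f(t_0)/2$. This is not a rapid drop, so $\nu f(t)<e(t_1-t_0)^2$. Hence $e>0$ and $\lambda(t)\lesssim T-t$.

There is also no rapid rise near $T$. Indeed, \eqref{E:concave} is symmetric under time reversal, so the proof of Lemma \ref{L:drop} can be run backward. A rapid rise of length $\ell$ ending at $t>t_*+4\ell$ would then force $f$ to vanish somewhere in $[t-3\ell,t]$.

Put $c_0=(\nu/e)^{1/2}$ and $I_t=[t,t+c_0\lambda(t)]$. For $t$ near $T$, we claim that $I_t\subset[t,T)$ and $f(t)/2<f<2f(t)$ on $I_t$. Otherwise the first exit of $f$ from this range would be the end of a rapid drop or of a rapid rise. Proposition \ref{P:concave}, with $\Lambda^2=2f(t)$, now gives $\diam x(I_t)\leq4\Lambda$.

Translate by $x(t)$ and take $\sqrt{17}\Lambda$ as the unit of length. Then $I_t$ becomes an interval of half-length $\ell\sim\lambda(t)^{-1}$, to which Lemma \ref{L:midpoint} applies. Use \eqref{E:dissipation} with $A=1$ and $r=\ell^{2/m}$, and scale back. Writing $I_t'$ for the middle half of $I_t$, we obtain
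\begin{equation}\label{E:exterior}
\int_{I_t'}\int_{|x-x(t)|\geq C\lambda(t)^{1-2/m}}|\nabla u|^2\,dx\,dt'\lesssim|I_t'| .
\end{equation}

Starting near $T$, define $t_{n+1}=t_n+\frac18c_0\lambda(t_n)$. Then $\sum\lambda(t_n)<\infty$, so $t_n\to T$ and $x(t)$ converges to some $x_0$. Consecutive intervals $I'_{t_n}$ overlap, so they cover a left neighborhood of $T$. Summing \eqref{E:exterior}, we find that $\psi u\in L^2([0,T);H^1)$ for every exterior cutoff $\psi$ relative to $\{x_0\}$. Consequently $\psi u\in L^q_{[0,T)}$ for all such $\psi$. By \eqref{E:cutoff} and the Strichartz estimate, $\psi u(t)\to\psi u^*$ in $L^2$, for some $u^*\in L^2$. By \eqref{E:exterior}, $\psi u$ is bounded in $H^1$ along a sequence of times tending to $T$. So $\psi u^*\in H^1$, and alternative (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Use (MR) if $d\leq6$, and Theorem \ref{T:dichotomy} with $\epsilon=\epsilon_d$ if $d\geq7$. In either case, $u$ satisfies \eqref{E:rate} or the hypotheses of Theorem \ref{T:criterion}. In the second situation we are done. In the first, Theorem \ref{T:slow} applies, with $S$ as in Lemma \ref{L:set}. By \eqref{E:model} and $\lambda(t)\to0$, the limit of $|u(t)|^2dx$ has at most one atom of mass $\geq\eta(d)^2$ when $\alpha^*$ is small. So $S$ is a single point.
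\end{proof}

\end{document}
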